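\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\vecu}{\underline{u}}
\newcommand{\oM}{\overline{M}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[A counting proof of non-existence]{A counting proof that Ulrich modules and\\ weakly lim Ulrich sequences do not always exist}
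\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yhee proved that a complete local domain can fail to have Ulrich modules, in every dimension $d\geq 2$, and can fail to have weakly lim Ulrich sequences, in dimension $2$. We deduce both statements from one inequality, valid for all finitely generated modules over $k+(x,y)^2k[\![x,y]\!]$ and over power series rings over it. The inequality comes from counting the generators of a single module over two different rings. It excludes weakly lim Ulrich sequences in every dimension $d\geq 2$. We also give a short proof of Yhee's criterion for two-dimensional domains whose $S_2$-ification is regular.
\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of Yhee's theorem \cite{Y} that complete local domains need not have Ulrich modules or weakly lim Ulrich sequences. One count of generators rules out both.

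A maximal Cohen--Macaulay (MCM) module never needs more generators than its multiplicity, and Ulrich \cite{U} asked whether this bound is always attained over a Cohen--Macaulay ring. The modules attaining it now carry his name. Their existence over a local domain implies Lech's inequality for the multiplicities of its flat local extensions. Ma \cite{M} showed that an asymptotic substitute, a weakly lim Ulrich sequence, is enough for this, and asked whether such sequences exist over all complete local domains of positive characteristic with $F$-finite residue field. Three approaches to non-existence are known to us.

\begin{enumerate}
\item Yhee \cite{Y} uses domains $R$ whose $S_2$-ification $S$ is regular. Ulrich modules are excluded by a brief argument showing that all MCM modules are free over $S$. Sequences take much more work and are treated in dimension $2$. A weakly lim Ulrich sequence is converted into a torsion-free lim Ulrich sequence, and then into a lim Cohen--Macaulay sequence over $S$, whose free resolutions are then estimated. See also \cite[Theorem 8.6]{IMW}.
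\item Iyengar, Ma, Walker and Zhuang \cite{IMWZ} use sheaf cohomology on the blowup of the closed point. This recovers some of Yhee's examples and produces Cohen--Macaulay ones. It excludes Ulrich modules, but does not treat sequences.
\item Recent preprints use the geometry of surfaces to construct complete local domains of dimension at least $3$ without MCM modules \cite{OAI}, and even without lim Cohen--Macaulay sequences \cite{AC}. These results are far deeper, and they do not exclude weakly lim Cohen--Macaulay sequences.
\end{enumerate}

Our main result contains both of Yhee's non-existence statements, and extends the one for sequences to all dimensions.

\begin{alphthm}\label{thm:A}
Let $k$ be any field and let $d\geq 2$. The $d$-dimensional complete local domain
\[
R=\bigl(k+(x,y)^2k[\![x,y]\!]\bigr)[\![z_3,\ldots,z_d]\!]
\]
has no Ulrich module and no weakly lim Ulrich sequence.
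\end{alphthm}

Theorem \ref{thm:A} is read off from the following inequality.

\begin{alphthm}\label{thm:B}
Let $R$ be as above and let $\vecu=x^2,y^2,z_3,\ldots,z_d$. Every finitely generated $R$-module $M$ satisfies
\[
\nu_R(M)\leq \tfrac34\, e_R(M)+3\chi_1(\vecu;M).
\]
\end{alphthm}

The idea is visible for $d=2$. If $M$ were an Ulrich module of rank $r$, then $\m M=(x^2,y^2)M$ would be generated by $8r$ elements. But $\m M$ is also a module over $k[\![x,y]\!]$, and counting its generators there shows that at least $9r$ are needed over $R$. For an arbitrary module the same count works, with an error controlled by the length of $\m M/(x^2,y^2)M$. So we never classify MCM modules, modify a sequence, or use an exact sequence of Koszul homology or a sheaf.

Rings of the form $k+J$ already appear in \cite{Y} and \cite{IMW}, and we borrow from \cite{Y} the device of passing to the $k[\![x,y]\!]$-module spanned by $M$. The count was suggested by the proof of \cite[Theorem 3.1]{IMWZ}. There the ideal of the exceptional fiber is a proper power, and a contradiction arises because the Euler characteristics along the resulting filtration increase. Lemma \ref{lem:growth} below plays the part of this increase. As far as we know, the count itself and Theorem \ref{thm:B} are new.

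Yhee obtains the counterexample for sequences from a general criterion \cite[Theorem 5.1]{Y}. Theorem \ref{thm:A} does not need it, but it too follows from a single inequality.

\begin{alphthm}\label{thm:C}
Let $R$ be a two-dimensional local domain whose $S_2$-ification $S$ is a regular local ring. There is a constant $C$ such that
\[
\nu_R(M)\leq \nu_R(S)\rank M+C\chi_1(u,v;M)
\]
for all finitely generated $R$-modules $M$ and all systems of parameters $u,v$. If $R$ has a weakly lim Ulrich sequence, then $S$ is an Ulrich module over $R$.
\end{alphthm}

The proof of Theorem \ref{thm:C} stays closer to \cite{Y}, and uses the same description of Koszul homology by colons. The saving comes from working with the module $M:\cc$, where $\cc$ is the conductor, because one colon then bounds both of the errors that arise. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:count}, and Theorem \ref{thm:C} is proved independently in Section \ref{sec:general}.

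\section{Preliminaries}

Local rings are Noetherian, and the modules named $M$, $M_n$ and $N$ are finitely generated.

\subsection*{Notation}
For a module $M$ over a local domain $(R,\m,k)$ of dimension $d$ and a system of parameters $\vecu$, we write:
\begin{itemize}
\item $\ell(M)$, or $\ell_R(M)$, for the length, and $\nu_R(M)=\ell(M/\m M)$ for the least number of generators;
\item $e(\vecu;R)$ and $e(R)$ for the multiplicities of $R$ with respect to $(\vecu)$ and $\m$, which agree when $(\vecu)$ is a reduction of $\m$;
\item $e_R(M)=e(R)\rank M$ for the multiplicity of $M$;
\item $\chi_1(\vecu;M)=\sum_{i\geq1}(-1)^{i-1}\ell(H_i(\vecu;M))$, where $H_i$ is Koszul homology.
\end{itemize}
Serre's expression of multiplicity as an Euler characteristic \cite[Theorem 4.7.6]{BH} reads
\begin{equation}\label{eq:serre}
\ell(M/\vecu M)=e(\vecu;R)\rank M+\chi_1(\vecu;M).
\end{equation}

\begin{definition}
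An \emph{Ulrich module} is a nonzero MCM module $M$ with $e_R(M)=\nu_R(M)$. A \emph{weakly lim Ulrich sequence} is a sequence $\{M_n\}$ of $d$-dimensional modules such that, for some system of parameters $\vecu$,
\begin{equation}\label{eq:def}
\frac{\chi_1(\vecu;M_n)}{\nu_R(M_n)}\longrightarrow 0
\qquad\text{and}\qquad
\frac{e_R(M_n)}{\nu_R(M_n)}\longrightarrow 1.
\end{equation}
\end{definition}

Since $\chi_1$ vanishes on MCM modules, an Ulrich module gives a constant weakly lim Ulrich sequence. As in \cite{Y}, we use the fact that the parameters in the definition do not matter. It is needed only for the statement about sequences in Theorem \ref{thm:A}, and not in Section \ref{sec:general}.

\begin{prop}[{\cite[Proposition 2.6]{M}}]\label{prop:sop}
If a sequence of $d$-dimensional modules satisfies the first condition in \eqref{eq:def} for one system of parameters, then it does so for all of them.
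\end{prop}

\section{Counting generators rules out Ulrich modules and weakly lim Ulrich sequences}\label{sec:count}

Fix a field $k$, and put
\[
S=k[\![x,y]\!],\qquad \n=(x,y)S,\qquad A=k+\n^2,\qquad R=A[\![z_3,\ldots,z_d]\!].
\]
The ring $A$ lies between $k[\![x^2,y^2]\!]$ and $S$, so it is a complete local domain of dimension $2$. Its maximal ideal is $\m=\n^2$, and it has the same fraction field $K$ as $S$. We have $\m^2=(x^2,y^2)\m$ and $\ell(A/\m^j)=2j^2+j-2$ for $j\geq1$. Hence $\vecu=x^2,y^2,z_3,\ldots,z_d$ generates a reduction of the maximal ideal of $R$, and $e(\vecu;R)=e(R)=e(A)=4$.

\begin{lemma}\label{lem:growth}
If $N$ is a torsion-free $S$-module of rank $r$, then $\nu_S(\n N)\geq\nu_S(N)+r$.
\end{lemma}

\begin{proof}
Let $a=\nu_S(N)$. By the Auslander--Buchsbaum formula, $N=S^a/G$ with $G\subseteq\n S^a$ free, necessarily of rank $a-r$. Then $\n N=\n S^a/G$. As $\n S^a$ needs $2a$ generators, $\n N$ needs at least $2a-(a-r)=a+r$.
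\end{proof}

\begin{theorem}\label{thm:count}
Every $R$-module $M$ satisfies $9\rank M+\nu_R(M)\leq 3\,\ell(M/\vecu M)$.
\end{theorem}

\begin{proof}
Let $\pp=(z_3,\ldots,z_d)$. Replacing $M$ by the $A$-module $M/\pp M$ changes neither $\nu_R(M)$ nor $\ell(M/\vecu M)$. It does not lower the rank, because $\rank_A(M/\pp M)=\nu_{R_\pp}(M_\pp)\geq\rank_RM$. So we may assume that $R=A$.

Put $r=\rank M$, $\nu=\nu_A(M)$ and $\delta=\ell(\m M/(x^2,y^2)M)$, so that $\ell(M/\vecu M)=\nu+\delta$. Let $\oM$ be the image of $M$ in $K\otimes_AM$, and let $N=S\oM$. Since $\m=\n^2$ is an ideal of $S$, we have
\begin{equation}\label{eq:gens}
\n^2N=\m\oM=x^2\oM+y^2\oM+Aw_1+\cdots+Aw_\delta
\end{equation}
for suitable elements $w_i$. Let $a_j=\nu_S(\n^jN)=\dim_k\n^jN/\n^{j+1}N$. Lemma \ref{lem:growth} gives $a_{j+1}\geq a_j+r$ for all $j\geq 0$. We now count the generators of $\n^2N$ twice.

Over $S$, equation \eqref{eq:gens} gives $\n^2N=x^2N+y^2N+\sum Sw_i$. Thus
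\[
a_2\leq 2a_0+\delta\leq 2(a_2-2r)+\delta,
\qquad\text{that is,}\qquad a_2\geq 4r-\delta.
\]
Over $A$, equation \eqref{eq:gens} shows that $2\nu+\delta$ generators suffice. Thus
\[
2\nu+\delta\geq\dim_k\n^2N/\n^4N=a_2+a_3\geq 2a_2+r\geq 9r-2\delta.
\]
Therefore $9r+\nu\leq3(\nu+\delta)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
By \eqref{eq:serre}, $\ell(M/\vecu M)=4\rank M+\chi_1(\vecu;M)$. So Theorem \ref{thm:count} says that
\[
\nu_R(M)\leq 3\rank M+3\chi_1(\vecu;M)=\tfrac34\,e_R(M)+3\chi_1(\vecu;M),
\]
which is Theorem \ref{thm:B}. Apply this to an Ulrich module and divide by $\nu_R(M)$: we get $1\leq\frac34$. Apply it to a weakly lim Ulrich sequence, divide by $\nu_R(M_n)$, and let $n\to\infty$: by Proposition \ref{prop:sop} we again get $1\leq\frac34$.
\end{proof}

\begin{remark}
The constant $\frac34$ is optimal, since the MCM module $S[\![z_3,\ldots,z_d]\!]$ has three generators and multiplicity four.
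\end{remark}

\section{Domains of dimension 2 with a regular \texorpdfstring{$S_2$}{S2}-ification}\label{sec:general}

In this section $(R,\m,k)$ is a local domain of dimension $2$ with fraction field $K$. For a torsion-free module $M$ and an ideal $J$, we write $M:J=\{w\in K\otimes_RM: Jw\subseteq M\}$. The first assertion of the next lemma is standard; compare \cite[Lemma 4.6]{Y}.

\begin{lemma}\label{lem:colon}
Let $M$ be torsion-free and let $u,v$ be a system of parameters. Then $\chi_1(u,v;M)=\ell\bigl((M:(u,v))/M\bigr)$. For every ideal $J$ of finite colength,
\[
\ell\bigl((M:J)/M\bigr)\leq\ell(R/J)\,\chi_1(u,v;M).
\]
\end{lemma}

\begin{proof}
The module $V=K\otimes_RM$ has no Koszul homology, because $u$ acts invertibly on it. Hence $H_2(u,v;M)=0$ and $H_1(u,v;M)\cong H_2(u,v;V/M)=(M:(u,v))/M$. The last module contains $\Hom_R(k,V/M)$. Since $(M:J)/M\cong\Hom_R(R/J,V/M)$, the inequality follows by applying the left exact functor $\Hom_R(-,V/M)$ along a composition series of $R/J$.
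\end{proof}

Now suppose that $R$ has an $S_2$-ification $(S,\n)$ that is a regular local ring. Thus $R\subseteq S\subseteq K$, the extension $R\subseteq S$ is module-finite, and the conductor $\cc=R:S$ has finite colength in $R$. Both $\cc$ and $\cc\n$ are ideals of $R$ as well as of $S$.

\begin{theorem}\label{thm:general}
Put $C=\max\{\nu_R(S),\nu_R(\m)\}\cdot\ell(R/\cc\n)$. For every $R$-module $M$ and every system of parameters $u,v$,
\[
\nu_R(M)\leq\nu_R(S)\rank M+C\chi_1(u,v;M).
\]
\end{theorem}

\begin{proof}
Let $r=\rank M$, and let $\oM$ be $M$ modulo torsion. The module $\m M/(u,v)M$ surjects onto $\m\oM/(u,v)\oM$, so \eqref{eq:serre} gives
\[
0\leq\nu_R(M)-\nu_R(\oM)\leq\chi_1(u,v;M)-\chi_1(u,v;\oM).
\]
As $C\geq1$, we may therefore assume that $M$ is torsion-free.

Let $L=M:\cc$. This is an $S$-module containing $M$, and $L:\n=M:\cc\n$. Put $p=\ell_R(L/M)$ and $q=\ell_R((L:\n)/L)$. Lemma \ref{lem:colon} with $J=\cc\n$ bounds both numbers:
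\[
p+q\leq\ell(R/\cc\n)\,\chi_1(u,v;M).
\]
In particular $L$ is finitely generated, of rank $r$. Apply \eqref{eq:serre} and Lemma \ref{lem:colon} over $S$, to $L$ and a pair of generators of $\n$. They give $\nu_S(L)=r+\ell_S((L:\n)/L)\leq r+q$. Finally, $\m L/\m M$ is a quotient of $(L/M)^{\oplus\nu_R(\m)}$, so
\[
\nu_R(M)\leq\ell_R(L/\m M)=\nu_R(L)+\ell_R(\m L/\m M)\leq\nu_R(S)(r+q)+\nu_R(\m)\,p.
\]
The right side is at most $\nu_R(S)\,r+C\chi_1(u,v;M)$.
\end{proof}

The following corollary is \cite[Theorem 5.1]{Y}. It completes the proof of Theorem \ref{thm:C}.

\begin{corollary}
For $R$ and $S$ as above, these conditions are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item there is a weakly lim Ulrich sequence over $R$;
\item there is an Ulrich module over $R$;
\item the $R$-module $S$ is Ulrich.
\end{enumerate}
When $k$ is infinite, they hold exactly when $IS=\m S$ for every minimal reduction $I$ of $\m$.
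\end{corollary}

\begin{proof}
Clearly (c) implies (b), and (b) implies (a). Given a weakly lim Ulrich sequence $\{M_n\}$, apply Theorem \ref{thm:general} to $M_n$ and the parameters in \eqref{eq:def}, and divide by $\nu_R(M_n)$. In the limit we get $1\leq\nu_R(S)/e(R)$. On the other hand, $S$ is an MCM $R$-module of rank one, so $\nu_R(S)\leq e_R(S)=e(R)$. This proves (c). For the last assertion, $\nu_R(S)=\ell_R(S/\m S)$, while $e_R(S)=\ell_R(S/IS)$ by \eqref{eq:serre}.
\end{proof}

\begin{remark}
The equivalence of (b) and (c) holds in every dimension \cite[Theorem 3.2]{Y}. We recall Yhee's argument, which needs no simplification. An MCM module $M$ over the domain $R$ is torsion-free. If $R\neq S$, then $\cc$ has height at least two, so it contains an $M$-regular sequence $u,v$. For $w\in M:\cc$, the relation $u(vw)=v(uw)$ forces $vw\in vM$, so $w\in M$. Thus $M=M:\cc$ is an MCM module over the regular ring $S$. It is therefore free over $S$, and it is Ulrich over $R$ exactly when $S$ is.
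\end{remark}

\end{document}
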